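\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\G}{\mathcal G}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Complete Symmetries and Degeneracies of Multidimensional q-Oscillator Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sums of q-oscillator Hamiltonians with rational frequency ratios are studied
in any number of dimensions. For generic $q$, symmetry algebras accounting for
every degeneracy are determined; in three isotropic dimensions the exchange
operators generate $su(3)\oplus su(3)\oplus sp(6)$. Up to four dimensions, the
degeneracies have a single bound valid for all $q$ other than roots of unity.
From five dimensions onwards, infinitely degenerate levels occur for a dense
set of such $q$ on the unit circle, and their exact growth rate is found.
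Consequences for nuclear and molecular frequency ratios are given.
\end{abstract}

\section{Introduction}

The q-oscillator of Macfarlane and Biedenharn [1] is a standard building block
for realizations of quantum algebras and for models of anharmonic spectra [2].
Several such oscillators can be combined in two ways [3]: one may deform the
total energy, or add the deformed energies of the separate modes. Ghosh, Mitra
and Kundu [4] called these models Type I and Type II and studied both for
rational frequency ratios. For Type I in $\nu$ dimensions they found an
$SU_q(\nu)$ symmetry. That model has the degeneracies of the ordinary
anisotropic oscillator, whose symmetry algebra is known [5].

Much less is known about Type II. In two dimensions an $SU(2)$ symmetry with
singlets and doublets was obtained in [4]. Generators were also proposed there
for three isotropic dimensions, but their algebra was not identified. The
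anisotropic case beyond two dimensions was not worked out, and degeneracies
other than those due to an exchange of modes were taken to be absent in general
when $q$ is not a root of unity. We know of no later treatment of these points.

Our purpose is to deal with them in every dimension. We identify the Lie
algebra of the exchange operators of [4] for all $\nu$, and construct a
symmetry algebra for every rational anisotropy. These algebras explain all
degeneracies, except for a countable set of $q$. The exceptional set contains
more than the roots of unity, and the dimension five turns out to be critical
for it. For any $q$ that is not a root of unity, a level contains
$O(L^{\lfloor\nu/5\rfloor})$ states with occupation numbers up to $L$, and only
$O(L^{\nu-2})$ states in this range take part in unexplained degeneracies. The
constants depend on $\nu$ alone, and both exponents are best possible.

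Coincidences of levels at special parameter values have been studied for single
deformed oscillators by Gavrilik and Rebesh [6]. The counting results closest
to ours come from number theory. Xie, Zhao and Zhao [7] treated sums of cosines
at roots of unity, where unbounded multiplicities occur already in two
dimensions. Bhakta, Ostafe and Shparlinski [8] have a theorem on linear
equations in terms of any simple nondegenerate recurrence sequence. Applied to
the isotropic model it gives $O(L^{\lfloor\nu/2\rfloor})$ states in a level.
Like these authors we split an equation into minimal vanishing sums. The
smaller exponent comes from the pairing of each power of $q$ with its inverse.
Related work on Lie algebras [9,10] is described where it is relevant.

Section 2 sets up the models. Sections 3 and 4 give the symmetries of the
isotropic and anisotropic oscillators. Section 5 treats the exceptional values
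of $q$, and Section 6 contains some applications.

\section{Levels of q-oscillator models}

We take $q=e^{i\alpha}$ with $\alpha/\pi$ irrational and $q^x=e^{i\alpha x}$.
Real $q>0$, $q\ne1$, is allowed as well. Thus $q$ is never a root of unity in
what follows. Let $\nu\ge2$, let the number states $\ket{n_1,\dots,n_\nu}$ be
orthonormal, and let the frequencies be proportional to $1/k_i$, with positive
integers $k_i$. The Type II Hamiltonian is
\begin{equation}\label{H}
H=\sum_{i=1}^\nu[x_i]_q,\qquad x_i=\frac{n_i+\frac12}{k_i},\qquad
[x]_q=\frac{q^x-q^{-x}}{q-q^{-1}} .
\end{equation}
By a level we mean an eigenspace of $H$. We call a Lie algebra of operators
commuting with $H$ a {\it complete} symmetry if it acts irreducibly on every
level.

Let $K$ be the least common multiple of the $k_i$. In terms of $z=q^{1/(2K)}$
and the positive integers $\ell_i=2Kx_i$, the energy is given by
\begin{equation}\label{E}
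(q-q^{-1})E=\sum_{i=1}^\nu s(\ell_i),\qquad s(\ell)=z^\ell-z^{-\ell}.
\end{equation}
Since $z$ is not a root of unity, distinct positive integers satisfy
\begin{equation}\label{inj}
s(\ell)-s(\ell')=(z^\ell-z^{\ell'})(1+z^{-\ell-\ell'})\ne0 .
\end{equation}
This is why the Type I Hamiltonian $[x_1+\dots+x_\nu]_q$ has exactly the
eigenspaces of the undeformed one. We consider only (\ref{H}) from now on.

Two states have equal energies if their lists $x_1,\dots,x_\nu$ agree up to
order. States of equal energy whose lists do not so agree will be called
{\it accidental partners}. We call $q$ {\it regular} for the given $k_i$ if
there are no accidental partners, and {\it exceptional} otherwise. By
(\ref{E}), a pair of accidental partners makes $z$ a zero of a nonzero Laurent
polynomial with integer coefficients. Hence every transcendental $q$ is
regular. By Lindemann's theorem this includes $e^{i\alpha}$ for every nonzero
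real algebraic $\alpha$.

\section{Isotropic q-oscillators}

Let all $k_i=1$. For $i\ne j$, let $e_{ij}$ interchange $n_i$ and $n_j$ in the
states with $n_i<n_j$ and annihilate all other number states. These operators
commute with $H$, and $e_{ij}^\dagger=e_{ji}$. For $\nu=2,3$ they are the
raising and lowering operators in eqs.\ (12) and (19) of [4].

Their action depends only on the {\it pattern} $\sigma$ of a state, defined by
$\sigma_i=a$ if $n_i$ is the $a$-th smallest of the distinct occupation numbers.
Let $c_a$ be the number of modes with $\sigma_i=a$. Then $c=(c_1,\dots,c_r)$ is
an ordered list of positive integers with sum $\nu$, and the patterns with a
given $c$ span a space $V_c$ of dimension
\[
d_c=\frac{\nu!}{c_1!\cdots c_r!}.
\]
A state and its permutations span a copy of $V_c$, and every $c$ occurs. We may
therefore work in the finite dimensional space $\bigoplus_cV_c$. We write $V_0$
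for $V_{(1,\dots,1)}$.

We shall show that {\it the anti-Hermitian combinations of the $e_{ij}$ and
their multiple commutators form the algebra
\begin{equation}\label{alg}
g_0\;\oplus\bigoplus_{c\ne(1,\dots,1)}su(d_c),\qquad
g_0=\begin{cases}sp(\nu!),&\nu\equiv2,3\pmod4,\\
so(\nu!),&\nu\equiv0,1\pmod4.\end{cases}
\end{equation}
Each summand acts in its defining representation on its own $V_c$ and as zero
on the others. This is a complete symmetry for every regular $q$.}

Here $sp(2m)$ is the compact symplectic algebra of $2m\times2m$ matrices. For
$\nu=2$, (\ref{alg}) is the algebra $sp(2)=su(2)$ found in [4]. The next two
cases are
\begin{align}
\nu=3:&\quad su(3)\oplus su(3)\oplus sp(6),\label{three}\\
\nu=4:&\quad su(4)^{\oplus2}\oplus su(6)\oplus su(12)^{\oplus3}\oplus so(24).
\nonumber
\end{align}

For the derivation let $\nu\ge3$, and let $\G$ be the complex Lie algebra
generated by the $e_{ij}$. It is closed under Hermitian conjugation. We shall
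repeatedly use the following {\it selection rule}. Let $f_1,f_2,\dots$ be
diagonal operators with $[f_a,\G]\subset\G$, and let $X\in\G$. Keep only those
matrix elements $\bra\tau X\ket\sigma$ for which the changes
$f_a(\tau)-f_a(\sigma)$ have prescribed values. The result still belongs to
$\G$, because it is the projection of $X$ on a joint eigenspace of the
commuting diagonalizable maps $[f_a,\,\cdot\,]$.

The first task is to produce diagonal operators. We have
\[
h_{ij}=[e_{ij},e_{ji}]=\sgn(\sigma_i-\sigma_j).
\]
These signs determine the pattern, so by the selection rule the diagonal part
of any element of $\G$ lies in $\G$. Let $t_{ij}$ be the projector on the
patterns with $\sigma_i=\sigma_j$. For distinct $i,j,k$,
\begin{equation}\label{tri}
\text{diagonal part of }\,[[e_{ij},e_{jk}],e_{ki}]=t_{jk}-t_{ij}.
\end{equation}
Indeed, both sides vanish if $\sigma_i,\sigma_j,\sigma_k$ are all equal. They
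also vanish if all three differ, since a product of three transpositions is not
the identity. If exactly two are equal, label the three arrangements by the
position of the remaining value. Then $e_{ij}$ acts as $\ket i\bra j$ if that
value is the larger one, and as $\ket j\bra i$ if it is the smaller one. In
either case the double commutator is $\ket i\bra i-\ket k\bra k$, as required.
Commutators on three sites are used to a similar end for two-level systems
in [9].

By (\ref{tri}), each $t_{ij}$ differs from the average of all the $t_{kl}$ by
an element of $\G$. That average is constant on each $V_c$, so
$[t_{ij},\G]\subset\G$.

For a pattern with $\sigma_i\ne\sigma_j$, define a triple of sets
$\Delta_{ij}(\sigma)=(A,S,B)$. They consist of the modes other than $i,j$ whose
values are, respectively, equal to the smaller of $\sigma_i,\sigma_j$, strictly
between the two, and equal to the larger. The triple is unchanged when
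$\sigma_i$ and $\sigma_j$ are interchanged. In a move $\sigma\to\tau$ made by
$e_{ij}$, the value of $t_{ik}$ falls exactly when $k\in A$ and rises exactly
when $k\in B$. The value of $h_{ik}$ rises by 2 for $k\in S$, rises by 1 for
$k\in A\cup B$, and is unchanged for the other $k\ne i,j$. The selection rule
therefore shows that the part $e_{ij}^\Delta$ of $e_{ij}$ acting on the patterns
with $\Delta_{ij}=\Delta$ lies in $\G$. So does the diagonal operator
\[
h_{ij}^\Delta=[e_{ij}^\Delta,e_{ij}^{\Delta\dagger}],
\]
which equals $\sgn(\sigma_i-\sigma_j)$ on those patterns and zero elsewhere.

We now use these operators to isolate single moves. Call a move
{\it elementary} if $S$ is empty. Elementary moves connect all the patterns of
$V_c$. To see this, list the modes by increasing value, breaking ties
arbitrarily. Any two lists are related by transpositions of neighbours, and each
of these is an elementary move or leaves the pattern unchanged.

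Fix an elementary move $\sigma\to\tau$ made by $e_{ij}$, and let $O$ be the set
of modes outside $\{i,j\}\cup A\cup B$. Each $k\in O$ lies either below
$\sigma_i$ or above $\sigma_j$. Let $T_k$ be the set of other modes with the
value $\sigma_k$, and $M_k$ the set of modes with values strictly between
$\sigma_k$ and the nearer of $\sigma_i,\sigma_j$. Both are subsets of $O$. The
triple $\Delta_{ik}$ changes as follows.
\[
\begin{array}{c|c|c|c}
k&h_{ik}&\Delta_{ik}(\sigma)&\Delta_{ik}(\tau)\\ \hline
\text{below}&+1&(T_k,M_k,A)&(T_k,\,M_k\cup A\cup\{j\},\,B)\\
\text{above}&-1&(A,\,M_k\cup B\cup\{j\},\,T_k)&(B,M_k,T_k)
\end{array}
\]
Thus for each $k\in O$ exactly one of the $h_{ik}^\Delta$ falls, namely the one
with
\begin{equation}\label{fall}
\Delta=(T_k,M_k,A)\ \ \text{for $k$ below},\qquad
\Delta=(B,M_k,T_k)\ \ \text{for $k$ above}.
\end{equation}
This triple determines $M_k$, and also $T_k$, which is the part of its two outer
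entries lying in $O$. Distinct $k,l\in O$ are on the same side exactly when
$l\in M_k\cup T_k$ or $k\in M_l\cup T_l$, and the same sets give the order of
the modes on each side. Hence at most one other move of
$e_{ij}^{(A,\emptyset,B)}$ gives the same changes of all the $h_{ik}^\Delta$.
It is the mirror move, in which every mode of $O$ is reflected to the opposite
side.

Suppose that $\sigma$ has a repeated value. If $O$ is empty there is no second
move. Otherwise $A\cup B\cup T_k$ is nonempty for some $k\in O$. These three
sets are disjoint, so the two triples in (\ref{fall}) differ, and the mirror
move is excluded. The selection rule gives $\ket\tau\bra\sigma\in\G$. Matrix
units in both directions along the edges of a connected graph generate all
traceless matrices. Therefore $\G$ contains $sl(V_c)$, acting as zero on the
other spaces, for every $c\ne(1,\dots,1)$. It acts by nothing larger on $V_c$,
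as the generators are traceless there.

On $V_0$ the patterns are permutations, and there is an invariant bilinear form.
Put $\bar\sigma_i=\nu+1-\sigma_i$ and
\begin{equation}\label{form}
\beta(\sigma,\sigma')=\sgn(\sigma)\,\delta_{\sigma',\bar\sigma}.
\end{equation}
Forms twisted by the sign character play a similar role in Marin's analysis
[10] of a different algebra, the one generated by the full transpositions.
Since $\sgn\bar\sigma=(-1)^{\nu(\nu-1)/2}\sgn\sigma$, the form (\ref{form}) is
symmetric for $\nu\equiv0,1$ and antisymmetric for $\nu\equiv2,3$ modulo 4. It
is nondegenerate, and
\[
\beta(e_{ij}\sigma,\sigma')+\beta(\sigma,e_{ij}\sigma')=0 .
\]
In fact each term is nonzero exactly when $e_{ij}$ makes a move $\sigma\to\tau$
and $\sigma'=\bar\tau$, and the terms are then $\sgn\tau$ and
$\sgn\sigma=-\sgn\tau$. So $\G$ acts on $V_0$ within the complex orthogonal or
symplectic algebra $\G_0$ of $\beta$.

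The mirror of an elementary move $\sigma\to\tau$ in $V_0$ is
$\bar\tau\to\bar\sigma$, and $\bar\tau\ne\sigma$ because $\nu\ge3$. The operator
$\ket\tau\bra\sigma$ alone does not preserve $\beta$, as one sees on the pair
$(\sigma,\bar\tau)$. The selection rule must therefore give
\[
F_{\tau\sigma}=\ket\tau\bra\sigma+\ket{\bar\sigma}\bra{\bar\tau}\in\G .
\]

These operators generate all of $\G_0$. Reversal takes elementary moves to
elementary moves, so the pairs $\{\sigma,\bar\sigma\}$ form a connected graph.
Lifting a spanning tree, we obtain a set $P$ of patterns which is connected by
elementary moves and contains one member of each pair. Let $W$ be its span and
$\bar W$ the span of the other patterns. Both are isotropic for $\beta$, and we
have the standard decomposition
\[
\G_0=gl(W)\oplus\G_-\oplus\G_+ ,
\]
where $\G_-$ maps $W$ to $\bar W$ and $\G_+$ maps $\bar W$ to $W$. The spaces
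$\G_\pm$ are symmetric or exterior squares of $W$ or its dual, and so are
irreducible under $sl(W)$. The moves within $P$ generate $sl(W)$. Some
elementary move leaves $P$, and its $F$ and $F^\dagger$ are nonzero elements of
$\G_-$ and $\G_+$. Hence both spaces lie in $\G$. Finally $[F,F^\dagger]$ has
trace $-2$ on $W$, which supplies the rest of $gl(W)$.

Taking anti-Hermitian elements now gives (\ref{alg}). For regular $q$ every
level is a single copy of some $V_c$, so the symmetry is complete.

\section{Anisotropic q-oscillators}

For general $k_i$, mode $i$ can take a value $x_i=y>0$ only if $2k_iy$ is an odd
integer. Not every permutation of a state is then a state. Consider a state whose
distinct values of $x_i$ are $y_1<\dots<y_r$, with multiplicities
$c_1,\dots,c_r$, and put
\[
I_a=\{i:\ 2k_iy_a\text{ is an odd integer}\}.
\]
We call $\theta=(c_1,I_1;\dots;c_r,I_r)$ its {\it class}. The allowed
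rearrangements are the states $\ket{y;\sigma}$ with $x_i=y_{\sigma_i}$, where
$\sigma$ is a pattern with multiplicities $c$ and $i\in I_{\sigma_i}$ for all
$i$. Their number is
\begin{equation}\label{deg}
d_\theta=\text{coefficient of }\xi_1^{c_1}\cdots\xi_r^{c_r}\text{ in }
\prod_{i=1}^\nu\ \sum_{a:\,i\in I_a}\xi_a .
\end{equation}
For regular $q$ this is the degeneracy of the level.

There are finitely many classes, and the allowed patterns depend only on the
class. For any two of them we may therefore define
\begin{equation}\label{J}
J^\theta_{\tau\sigma}=\sum_y\ket{y;\tau}\bra{y;\sigma},
\end{equation}
summing over all $y_1<\dots<y_r$ with the given sets $I_a$. These operators
commute with $H$ and satisfy
$J^\theta_{\tau\sigma}J^{\theta'}_{\tau'\sigma'}
=\delta_{\theta\theta'}\delta_{\sigma\tau'}J^\theta_{\tau\sigma'}$.
Their traceless anti-Hermitian combinations within each class give
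{\it a finite dimensional symmetry $\bigoplus_\theta su(d_\theta)$, which is
complete for every regular $q$.} In the isotropic case it contains (\ref{alg}),
with $g_0$ enlarged to $su(\nu!)$.

The size of the multiplets is governed by the prime 2. Let $\nu_v$ be the number
of $k_i$ equal to $2^v$ times an odd number. Then
\begin{equation}\label{max}
\max_\theta d_\theta=\prod_{v\ge0}\nu_v!\,.
\end{equation}
Indeed, in such a mode the reduced denominator of $x_i$ contains exactly $v+1$
factors of 2. Values can thus be permuted only among modes with the same $v$,
which gives the upper bound. All these modes can take every positive odd
multiple of $2^{-v-1}$, and distinct values of this kind attain the bound. For
regular $q$ the spectrum is therefore nondegenerate exactly when the $k_i$ all
contain different powers of 2. For two coprime $k_i$ we recover the parity
condition of [4].

From three dimensions onwards, {\it exchanges of two modes no longer suffice in
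general}. Take distinct odd primes $p_1,\dots,p_\nu$, indexed cyclically, and
$k_i=p_1\cdots p_\nu/p_i$, so that $\ell_i=p_i(2n_i+1)$. The value $p_ip_{i+1}$
of $\ell$ can be taken only by modes $i$ and $i+1$. These $\nu$ values therefore
have just two arrangements,
\begin{equation}\label{cyc}
2n_i+1=p_{i+1}\ \text{ for all }i,\qquad\text{or}\qquad
2n_i+1=p_{i-1}\ \text{ for all }i .
\end{equation}
For regular $q$ they form a doublet whose members differ in every occupation
number. An operator commuting with $H$ and with even one $n_i$ is diagonal on
this doublet, and so is everything that such operators generate. A complete
symmetry needs generators which move all $\nu$ modes at once. The simplest
example is the doublet $\ket{2,3,1}$, $\ket{3,1,2}$ for the frequency ratios
$3:5:7$.

\section{Exceptional values of $q$}

Exceptional values occur already in two isotropic dimensions. With
$\lambda=2\cos\alpha$, the ratios $[n+\frac12]_q/[\frac12]_q$ for $n=0,1,2$ are
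$1$, $\lambda+1$ and $\lambda^2+\lambda-1$. The states
\begin{equation}\label{trip}
\ket{0,1},\quad\ket{1,0},\quad\ket{2,2}
\end{equation}
thus have equal energies if $2\lambda^2+\lambda-4=0$, for instance at
$2\cos\alpha_0=(\sqrt{33}-1)/4$. This is not an algebraic integer, so $q$ is not
a root of unity. If $u$ is a positive odd integer and $u\alpha\equiv\alpha_0$
modulo $2\pi$, the same coincidence occurs with every $x_i$ multiplied by $u$.
Such values of $q$ are dense on the unit circle.

In five isotropic dimensions a stronger effect is possible. For a positive
integer $u$ let
\begin{equation}\label{five}
\cos u\alpha=-\tfrac14,\qquad
\ket{\psi_m}=\ket{m,\,m,\,m+u,\,m+2u,\,m+2u}\quad(m\ge0).
\end{equation}
These $q$ are again dense, and none is a root of unity because
$q^u+q^{-u}=-\frac12$. In the state $\psi_m$,
\[
\sum_iq^{\pm x_i}=q^{\pm(m+u+1/2)}(1+4\cos u\alpha)=0 .
\]
So all the $\psi_m$ have zero energy, and {\it the level is infinitely
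degenerate}. It carries a conserved boson, with creation operator
$\sum_m\sqrt{m+1}\,\ket{\psi_{m+1}}\bra{\psi_m}$. No compact symmetry group can
act irreducibly on it. By the remark following (\ref{max}), the example carries
over, with $\alpha$ replaced by $\alpha/2^v$, to any model with some
$\nu_v\ge5$.

We shall prove that these examples are extremal. Let $G(L)$ be the largest
number of states with all $n_i\le L$ in any one level. Let $R(L)$ be the number
of states with all $n_i\le L$ which have an accidental partner, inside or
outside this range. Put $C_\mu=(16\mu)^{300\mu^5}$. Then {\it for every $q$ that
is not a root of unity and for all $k_i$,}
\begin{align}
G(L)&\le C_\nu\,(L+1)^{\lfloor\nu/5\rfloor},\label{G}\\
R(L)&\le 2^\nu C_{2\nu}\,(L+1)^{\nu-2}.\label{R}
\end{align}
The growth of $G(L)$ can also be given exactly for each $q$. Call a nonempty set
$I$ of modes {\it resonant} if, for some choice of their occupation numbers,
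\begin{equation}\label{res}
\sum_{i\in I}q^{x_i}=\sum_{i\in I}q^{-x_i}=0,
\end{equation}
and let $\rho$ be the largest number of pairwise disjoint resonant sets.
{\it There are positive constants $\kappa,\kappa'$, depending on $q$ and the
$k_i$, such that}
\begin{equation}\label{rho}
\kappa\,(L+1)^\rho\le G(L)\le\kappa'(L+1)^\rho .
\end{equation}

The outside result we need is the bound of Amoroso and Viada [11, Theorem 6.2],
which improves one of Evertse, Schlickewei and Schmidt [12]. Let $\Gamma$ be a
subgroup of $(\mathbb C^*)^p$ of finite rank $r$, and let
$\gamma_1,\dots,\gamma_p$ be nonzero complex numbers. Then
\begin{equation}\label{AV}
\gamma_1g_1+\dots+\gamma_pg_p=1
\end{equation}
has at most $(8p)^{4p^4(p+r+1)}$ solutions $g\in\Gamma$ for which no nonempty
subsum on the left vanishes. We use this with each $g_j$ an integer power of
$z$, so that $r=p$.

All three estimates will follow from a study of the equation
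\begin{equation}\label{main}
\sum_{i=1}^\mu s(b_i)=\eta,\qquad b_i\in\mathbb Z,\qquad
b_i+b_j\ne0\ \text{ for }i\ne j,
\end{equation}
with $\mu\ge2$ and $\eta$ any complex number. We claim that {\it its solutions
lie in at most $C_\mu$ affine subspaces of dimension at most
$\lfloor\mu/5\rfloor$.}

The left side consists of the $2\mu$ terms $u_i^+=z^{b_i}$ and
$u_i^-=-z^{-b_i}$. Given a solution, remove minimal vanishing subsums one after
another, and call them blocks. What is left, the remainder, has sum $\eta$ and
no vanishing subsum. It is empty if $\eta=0$. A remainder with $p$ terms,
divided by $\eta$, gives a solution of (\ref{AV}). A block with $p+1$ terms,
divided by minus one of its terms, gives a solution of (\ref{AV}) with
coefficients $\pm1$.

Collect into one {\it family} the solutions with the same division of the terms,
the same values of the terms in the remainder, and the same ratios within each
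block. There are at most $\mu$ blocks, hence at most $(\mu+1)^{2\mu}$ divisions.
The numbers $p$ belonging to a division add up to at most $2\mu$. The number of
families is therefore at most
\[
(\mu+1)^{2\mu}(16\mu)^{4(2\mu)^4(4\mu+1)}\le C_\mu .
\]

Let $\delta$ be the difference of two solutions in one family, and call
$\pm\delta_i$ the shift of the term $u_i^\pm$. Since $z$ is not a root of unity,
the shift is zero on the remainder and constant on each block. These are linear
conditions on $\delta$. Join two indices whenever some block contains a term of
each. The conditions then separate over the connected components, and within a
component they force $\delta_j=\pm\delta_i$. On a component $I$, either they
force $\delta=0$, or their solutions are the multiples of one vector with
entries $\epsilon_i=\pm1$. In the second case we call $I$ {\it free}. The family
lies in an affine subspace whose dimension is the number of free components. It
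remains to show that a free component has at least five members.

Take $\delta=\epsilon$ on $I$ and $\delta=0$ elsewhere. The terms with shift
$+1$ are $w_i=\epsilon_iz^{\epsilon_ib_i}$, $i\in I$, and those with shift $-1$
are $-1/w_i$. Each of these two collections is a union of blocks, so
\begin{equation}\label{w}
\sum_{i\in I}w_i=\sum_{i\in I}\frac1{w_i}=0 .
\end{equation}
This excludes $|I|=1$. It also says that the coefficients of $X^{|I|-1}$ and of
$X$ in $\prod_{i\in I}(X-w_i)$ vanish. For $|I|=2$ or 4 the polynomial is then
even, and some ratio $w_i/w_j$ is $-1$. For $|I|=3$ it is $X^3$ minus a
constant, and some ratio is a primitive cube root of unity. (For unit vectors
these facts are familiar; compare [13].) But
\[
w_i/w_j=\epsilon_i\epsilon_j\,z^{\epsilon_ib_i-\epsilon_jb_j}
\]
is a root of unity only if the exponent is zero. It is then $\pm1$, and the
value $-1$ would require $b_i+b_j=0$, contrary to (\ref{main}). Hence $|I|\ge5$
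and the claim is proved.

To obtain (\ref{G}), take $\mu=\nu$ and $b_i=\ell_i>0$, so that (\ref{main}) is
the energy equation (\ref{E}). On an affine subspace of dimension $d$, some $d$
coordinates determine the rest. It therefore contains at most $(L+1)^d$ states
with all $n_i\le L$, which gives (\ref{G}). For real $q$ more is true. Equation
(\ref{w}) implies $\sum_{i\in I}s(\ell_i)=0$, which is impossible because all
these terms have the same sign. There are no free components, and
$G(L)\le C_\nu$ in every dimension.

For (\ref{rho}), consider a free component $I$ of the energy equation. If all
its $\epsilon_i$ are equal, (\ref{w}) says that $I$ is resonant, so a family has
at most $\rho$ such components. If they are not all equal, some block contains
two terms $u_i^+$ and $u_j^-$ with $i,j\in I$. Their ratio is
$-z^{\ell_i+\ell_j}$. The ratios within blocks come from finitely many equations
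(\ref{AV}) which do not involve $\eta$. So $\ell_i+\ell_j\le D$, with $D\ge1$
depending only on $z$ and $\nu$, and the component allows at most $D$ choices.
Thus $G(L)\le C_\nu D^\nu(L+1)^\rho$.

Conversely, the replacement $n_i\to n_i+mk_i$ for all $i$ in a resonant set
multiplies the sums in (\ref{res}) by $q^{\pm m}$. The set contributes zero
energy for every $m\ge0$. Choosing $m$ independently on $\rho$ disjoint resonant
sets, with the other modes fixed, gives the lower bound in (\ref{rho}).

For (\ref{R}), take a state and an accidental partner, and cancel the values of
$\ell$ common to both, with multiplicities. This leaves lists
$\ell_1,\dots,\ell_m$ and $\ell'_1,\dots,\ell'_m$, after relabelling, with no
value in common. We have $m\ge2$ by (\ref{inj}). Since $s$ is odd,
$(\ell_1,\dots,\ell_m,-\ell'_1,\dots,-\ell'_m)$ solves (\ref{main}) with
$\mu=2m$ and $\eta=0$. Projecting on the first $m$ coordinates, we find that
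$(\ell_1,\dots,\ell_m)$ lies in at most $C_{2m}$ affine subspaces of dimension
at most $\lfloor2m/5\rfloor\le m-2$. The other modes have $(L+1)^{\nu-m}$
possible states, and there are at most $2^\nu$ choices for the set of
uncancelled modes. This proves (\ref{R}).

Both exponents are attained in the isotropic model. For the values of $q$ in
(\ref{five}), any five modes form a resonant set, so (\ref{rho}) gives growth of
order $L^{\lfloor\nu/5\rfloor}$. Adding $\nu-2$ arbitrary occupation numbers to
(\ref{trip}) gives $R(L)\ge(L+1)^{\nu-2}$ at $\alpha_0$, for $L\ge2$. The
constants $C_\mu$ are very large, and we do not determine their best values.

Three consequences should be noted. In two dimensions, (\ref{R}) shows that the
singlets and doublets of [4] describe all but a bounded number of levels,
whatever $q$ and the $k_i$ may be. Up to four dimensions, (\ref{G}) bounds all
degeneracies by an absolute constant, so that no choice of generators can give
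the arbitrarily large $SU_q(\nu)$ multiplets of Type I. In any dimension,
(\ref{rho}) shows that either the degeneracies are bounded or some level is
infinitely degenerate, the latter exactly when there is a resonant set.

\section{Some physical applications}

The frequency ratios of deformed nuclei and triatomic molecules were discussed
in [4] in terms of Type I. We can now give the exact multiplets of the Type II
model for such ratios. We take $q$ regular, as it is for every nonzero rational
$\alpha$. The statements below concern the model (\ref{H}), and no fit to
measured spectra is attempted.

A superdeformed shape has $\omega_\perp:\omega_3=2:1$, that is, $k=(1,1,2)$. By
(\ref{max}), the shells of the undeformed oscillator split completely into
singlets and doublets. A hyperdeformed shape, with ratio $3:1$ and $k=(1,1,3)$,
behaves differently. On the states with $n_3=3m+1$ we have $x_3=m+\frac12$, and
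the model is isotropic. This part of the spectrum consists of singlets, triplets
and sextets, with the symmetry (\ref{three}). On the other states only the two
transverse modes can be exchanged. A complete symmetry is therefore
\[
su(3)\oplus su(3)\oplus sp(6)\oplus su(2).
\]

For each of the molecular ratios used in [4], exactly two of the $k_i$ contain
the same power of 2. The only degeneracies are the following doublets, with
$m\ne n$, and $su(2)$ is a complete symmetry.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Molecule&Ratios&$k$&Doublets\\ \hline
HOCl&$5:2:1$&$(2,5,10)$&$\ket{n,n_2,5m+2},\ \ket{m,n_2,5n+2}$\\
HDO&$2:1:3$&$(3,6,2)$&$\ket{n_1,3m+1,n},\ \ket{n_1,3n+1,m}$\\
H$_2$O&$2:1:2$&$(1,2,1)$&$\ket{n,n_2,m},\ \ket{m,n_2,n}$\\ \hline
\end{tabular}
\end{center}
Type I keeps every undeformed shell intact, so the splitting within a shell
distinguishes the two deformations.

\bigskip
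\centerline{\bf REFERENCES}
\begin{itemize}
\item[1.] A. J. Macfarlane, J. Phys. {\bf A22} (1989) 4581;
L. C. Biedenharn, J. Phys. {\bf A22} (1989) L873
\item[2.] D. Bonatsos and C. Daskaloyannis, {\it Quantum groups and their
applications in nuclear physics}, nucl-th/9909003
\item[3.] E. G. Floratos, J. Phys. {\bf A24} (1991) 4739
\item[4.] A. Ghosh, P. Mitra and A. Kundu, {\it Multidimensional isotropic and
anisotropic q-oscillator models}, arXiv preprint (November 1995)
\item[5.] D. Bonatsos, C. Daskaloyannis, P. Kolokotronis and D. Lenis,
{\it The symmetry algebra of the N-dimensional anisotropic quantum harmonic
oscillator with rational ratios of frequencies and the Nilsson model},
hep-th/9411218
\item[6.] A. M. Gavrilik and A. P. Rebesh, SIGMA {\bf 3} (2007) 112,
arXiv:0710.0841
\item[7.] B. Xie, Y. Zhao and Y. Zhao, {\it On the multiplicity of the
eigenvalues of discrete tori}, arXiv:2411.18874
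\item[8.] S. Bhakta, A. Ostafe and I. E. Shparlinski, {\it Systems of equations
with elements of finitely generated groups and with linear recurrence
sequences}, arXiv:2610.07227
\item[9.] I. Marvian, {\it Restrictions on realizable unitary operations imposed
by symmetry and locality}, arXiv:2003.05524; M. Liu and Z. Li, {\it Minimal
building blocks for molecular quantum circuits with exact spin symmetry},
arXiv:2609.37101, Lemma 18
\item[10.] I. Marin, {\it L'alg\`ebre de Lie des transpositions}, math/0502119
\item[11.] F. Amoroso and E. Viada, Duke Math. J. {\bf 150} (2009) 407
\item[12.] J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, Ann. of Math.
{\bf 155} (2002) 807
\item[13.] I. Mercer, {\it Newman polynomials, reducibility, and roots on the
unit circle}, Integers {\bf 12} (2012) A6
\end{itemize}
\end{document}
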